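\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.05in]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\p}{\partial}
\newcommand{\bx}{\mathbf x}
\newcommand{\be}{\mathbf e}
\newcommand{\BL}{\mathbf L}
\newcommand{\CV}{\mathcal V}
\newcommand{\CL}{\mathcal L}
\newcommand{\CP}{\mathcal P}
\newcommand{\CQ}{\mathcal Q}
\newcommand{\CC}{\mathcal C}
\newcommand{\dc}{\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\lu}{\langle}
\newcommand{\ru}{\rangle}
\newcommand{\1}{\mathbf 1}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Positive natural amplitudes]
{Estimates for the positive natural amplitudes of two-electron atoms and molecules}
\author{Claude}
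\date{Autonomous unpublished manuscript}

\begin{abstract}
The ground state $\psi(x,y)$ of an atom or molecule with two electrons is the
kernel of a compact self-adjoint operator on $L^2(\R^3)$. Its eigenvalues are
called natural amplitudes, and their squares are the occupation numbers. The
traditional sign rule says that only the first amplitude is positive. We prove
two theorems. The first one states that every two-electron atom or molecule has
infinitely many positive amplitudes $\lambda_k^+$, as predicted by K.~Giesbertz
and R.~van Leeuwen. The second one gives the bound
$\lambda_k^+\le Ce^{-ck^{1/3}}$ and, for all atoms, including helium, the
matching bound $\lambda_k^+\ge e^{-Ck^{1/3}}$. As a consequence, among the first
$n$ natural orbitals of an atom the number with a positive amplitude has exact
order $(\log n)^3$.

The proofs use bounds for high order derivatives of $\psi$, the difference between
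the first and the second ionization energies, and an expansion of $\psi$ at
infinity with a factorial estimate of the remainder.
\end{abstract}

\maketitle

\section{Introduction}

Two electrons with coordinates $x,y\in\R^3$ in the field of $M\ge1$ nuclei, with
charges $Z_i>0$ and positions $z_i\in\R^3$, are described by the operator
\begin{align*}
H=h_x+h_y+\frac1{|x-y|},\qquad h=-\frac12\Delta+V,\qquad
V(x)=-\sum_{i=1}^M\frac{Z_i}{|x-z_i|},
\end{align*}
which is self-adjoint on $W^{2,2}(\R^6)$. Our only assumption is that both
electrons are bound, that is, $E:=\inf\sigma(H)<\inf\sigma(h)$. By Zhislin's
theorem this holds whenever $\sum Z_i>1$, for instance for helium and for the
hydrogen molecule at any bond length. It also holds for the ion H$^-$. Under this
assumption $E$ is a simple isolated eigenvalue, and the normalized eigenfunction
can be chosen so that $\psi(x,y)=\psi(y,x)>0$, see \cite[Ch.~XIII]{RS4}. Define
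$a,b>0$ by
\begin{align}\label{eq:ab}
\inf\sigma(h)=-\frac{b^2}2,\qquad E=-\frac{a^2+b^2}2 .
\end{align}
Thus $a^2/2$ and $b^2/2$ are the first and the second ionization energies. The
electrons repel, so $E>2\inf\sigma(h)$, and hence $a<b$.

We study the Hilbert--Schmidt operator
\begin{align*}
(\Psi f)(x)=\int_{\R^3}\psi(x,y)f(y)\,dy .
\end{align*}
Its square is the operator of the one-particle density matrix, normalized to have
trace one. The eigenfunctions of $\Psi$ are the \textit{natural orbitals}, its
eigenvalues are the \textit{natural amplitudes}, and the squares of the amplitudes
are the \textit{occupation numbers}. We write $\lambda_1^+\ge\lambda_2^+\ge\dots$
for the positive amplitudes and $s_k(\Psi)$ for the singular values, both counted
with multiplicity.

The absolute values of the amplitudes are well understood. G.~Friesecke
\cite{Fr} proved that the density matrix has infinite rank, see also \cite{Lew}.
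For atoms, the results of A.V.~Sobolev \cite{SobA} and of S.~Fournais and
A.V.~Sobolev \cite[Theorem 1.1]{FSob} give
\begin{align}\label{eq:weyl}
\lim_{k\to\infty}k^{\frac43}s_k(\Psi)
=c_0\Big(\int_{\R^3}\psi(x,x)^{\frac34}\,dx\Big)^{\frac43}>0
\end{align}
with a numerical constant $c_0$.

Much less is known about the signs. They are exactly the information needed to
recover $\psi$ from the natural orbitals and occupation numbers, and so they have
to be prescribed in natural orbital functional theory. The usual prescription,
which goes back to P.-O.~L\"owdin and H.~Shull \cite{LS}, is that all amplitudes
but the first are negative. It was argued in \cite{GU} that this rule is exact for
helium, and the same pattern is reported in the recent computation \cite{OT}. On
the other hand, further positive amplitudes were found numerically for the
stretched hydrogen molecule \cite{CP}, for helium \cite{SMGB}, and for helium-like
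ions \cite{CPS}, where the corresponding orbitals are called \textit{solitonic}.
We refer to \cite{CSS} for a summary. The work closest to ours is that of
K.~Giesbertz and R.~van Leeuwen \cite{GvL}. On the basis of model wave functions
and numerical examples they attributed the positive amplitudes to the behaviour of
$\psi$ at large distances, and predicted that a Coulomb system always has
infinitely many of them. We are not aware of a proof of this prediction for any
atom or molecule, or of any estimate for $\lambda_k^+$ better than the one that
follows from \eqref{eq:weyl}.

Our first theorem confirms the prediction in full.

\begin{thm}\label{thm:inf}
For every two-electron atom or molecule the operator $\Psi$ has infinitely many
positive, and infinitely many negative, eigenvalues.
\end{thm}

The second theorem describes the size of the positive amplitudes.

\begin{thm}\label{thm:rate}
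For every two-electron atom or molecule there are constants $c,C>0$ such that
\begin{align}\label{eq:upper}
\lambda_k^+\le Ce^{-ck^{1/3}},\qquad k=1,2,\dots.
\end{align}
In the case of an atom $(M=1)$ we also have
\begin{align}\label{eq:lower}
\lambda_k^+\ge e^{-Ck^{1/3}},\qquad k=1,2,\dots.
\end{align}
\end{thm}

Comparing these bounds with \eqref{eq:weyl} we see why the positive amplitudes are
so hard to detect.

\begin{cor}
For a two-electron atom and $n\ge2$, the number of positive amplitudes among the
$n$ amplitudes of largest modulus lies between $c(\log n)^3$ and $C(\log n)^3$.
\end{cor}

\begin{rem}
\begin{enumerate}
\item Real symmetric kernels with at most $m$ positive eigenvalues form a closed
subset of $L^2(\R^6)$, and by Theorem \ref{thm:inf} it contains neither $\psi$ nor
$-\psi$. Since $E$ is simple and isolated, the infimum of the energy over
normalized kernels of this kind is strictly larger than $E$. For $m=1$ this means
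that the L\"owdin--Shull sign rule never gives the exact energy.
\item For $M\ge2$ we do not prove \eqref{eq:lower}. Our proof of it uses the
explicit form of the hydrogenic ground state.
\end{enumerate}
\end{rem}

Let us describe the proofs. If $|x|$ and $|x'|$ are close to a large number $r$
and $y$ is bounded, then $\psi(x,y)$ is roughly $e^{-ar}$ and $\psi(x,x')$ is
roughly $e^{-(a+b)r}$. As $a<b$, the block of $\Psi$ that links the far region to
the near one is exponentially larger than the geometric mean of the two diagonal
blocks. Therefore each of its singular values that is not too small produces a
positive eigenvalue. For Theorem \ref{thm:inf} it is enough to show that this
block is not exponentially close to one of fixed rank. We do so by a quantitative
form of the idea of \cite{Fr,Lew} that $\psi$ and $\psi/|x-y|$ cannot both have
finite rank. For \eqref{eq:lower} we use an expansion in powers of $1/|x|$, which
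makes the block triangular up to a small error. For \eqref{eq:upper} we show that
the cusp at $x=y$ gives a negative contribution to $\Psi$, and that on a cube of
side $R$ it dominates everything else once $O(R^3)$ low frequency components are
removed.

The paper is arranged in the following way. Sect.~\ref{sect:reg} contains the
estimates for $\psi$ that hold for all molecules, and Sect.~\ref{sect:mat} contains
two lemmas about matrices. The expansion for atoms is obtained in
Sect.~\ref{sect:atom}. Both theorems are proved in Sect.~\ref{sect:proof}.

The following notation is used throughout.

\textit{Coordinates.} We write $\bx=(x,y)\in\R^6$, $W(\bx)=|x-y|^{-1}$ and
$\CV(\bx)=V(x)+V(y)+W(\bx)$. The open ball with centre $t$ and radius $R$ is
$B(t,R)$, and $\1_\Omega$ is the indicator of a set $\Omega$.

\textit{Operators.} Apart from $\Psi$, an integral operator is denoted by the same
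letter as its kernel. The $L^2$-spaces are real, with scalar product
$(\cdot,\cdot)$ and norm $\|\cdot\|$.

\textit{Bounds.} The letters $c,C$ stand for positive constants that may depend on
the nuclei and may change from line to line. The relation $X\lesssim Y$ means
$X\le CY$, and $X\asymp Y$ means $X\lesssim Y\lesssim X$.

\section{Regularity and decay of $\psi$}\label{sect:reg}

\subsection{Derivatives}
We need two classical facts, see \cite[Theorems 8.8, 8.20, 9.11]{GT}.

\begin{prop}\label{prop:GT}
Let $v\in W^{1,2}\cap L^\infty$ be a weak solution of
$\Delta v+\mathbf b\cdot\nabla v+qv=f$ in a ball $B\subset\R^6$, where
$\mathbf b,q,f\in L^\infty(B)$. Let $B'$ be a smaller concentric ball. Then
$\|v\|_{C^{1,1/2}(B')}\lesssim\|v\|_{L^\infty(B)}+\|f\|_{L^\infty(B)}$. If $f=0$
and $v\ge0$, then $\sup_{B'}v\lesssim\inf_{B'}v$. The constants depend only on the
radii and on bounds for $\mathbf b$ and $q$.
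\end{prop}

Fix an even function $\theta\in C_0^\infty(\R^3)$ equal to $1$ for $|x|<1$, put
$g(x)=|x|\theta(x)$, and introduce the usual Jastrow exponent
\begin{align*}
F(\bx)=\frac12g(x-y)-\sum_{i=1}^MZ_i\big(g(x-z_i)+g(y-z_i)\big).
\end{align*}
The functions $F$ and $\nabla F$ are bounded, and $\Delta_xF-W-2V(x)$ is smooth and
bounded together with all its derivatives. Hence in the identity
\begin{align}\label{eq:conj}
e^{-F}(H-E)e^Fv=-\tfrac12\Delta v-\nabla F\cdot\nabla v+qv,\qquad
q=\CV-\tfrac12\Delta F-\tfrac12|\nabla F|^2-E,
\end{align}
all coefficients are bounded. Proposition \ref{prop:GT}, applied to
$\phi=e^{-F}\psi$, gives
\begin{align}\label{eq:harnack}
\|\phi\|_{C^{1,1/2}(B(\bx,1))}\lesssim\psi(\bx),\qquad|\nabla\log\psi|\lesssim1 .
\end{align}
Define
\begin{align*}
\dc(\bx)=\min\{|x-y|,|x-z_1|,\dots,|x-z_M|\},\quad\varrho=\min\{1,\dc\},\quad
\varrho^*(x,y)=\varrho(y,x).
\end{align*}
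These functions are Lipschitz with constant $\sqrt2$.

The first part of the next lemma is proved by the rescaling method of S.~Fournais
and T.\O.~S\o rensen \cite{FS}. For atoms it is known with the better exponent
$2-|m|$, see \cite{Hea} and \cite[Sect.~2]{SobE}.

\begin{lem}\label{lem:der}
For each multi-index $m$ with $|m|\ge2$ we have
\begin{align}\label{eq:near}
|\p_x^m\phi(\bx)|\le C_m\,\varrho(\bx)^{\frac32-|m|}\,\psi(\bx),\qquad\dc(\bx)>0.
\end{align}
Moreover, with a constant $C$ independent of $m\in\mathbb N_0^3$,
\begin{align}\label{eq:far}
|\p_x^m\psi(\bx)|\le C^{|m|}\psi(\bx),\qquad\dc(\bx)\ge2|m|.
\end{align}
\end{lem}

\begin{proof}
Fix $\bx_0$, let $\varrho_0=\varrho(\bx_0)>0$, and let $T$ be the Taylor polynomial
of $\phi$ of degree one at $\bx_0$. By \eqref{eq:harnack} the function
\[
v(\mathbf z)=\varrho_0^{-3/2}\psi(\bx_0)^{-1}(\phi-T)(\bx_0+\varrho_0\mathbf z),
\qquad|\mathbf z|<1/2,
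\]
is bounded uniformly in $\bx_0$. It satisfies
\[
\Delta v+2\varrho_0\nabla F\cdot\nabla v-2\varrho_0^2qv
=-2\varrho_0^{1/2}\psi(\bx_0)^{-1}(\nabla F\cdot\nabla T-qT),
\]
with $\nabla F,q,T$ evaluated at $\bx_0+\varrho_0\mathbf z$. At these points
$\varrho\ge\varrho_0/4$, and
$|\p_x^m\nabla F|+|\p_x^mq|\le C_m\varrho^{-|m|}$. So the coefficients and the
right-hand side have uniformly bounded derivatives of every order in the first
three variables. We differentiate the equation in these variables, which is
justified by difference quotients, and apply Proposition \ref{prop:GT} on a
sequence of shrinking balls. This bounds the corresponding derivatives of $v$ at
$\mathbf z=0$, and \eqref{eq:near} follows.

We prove \eqref{eq:far} by induction. Suppose that it holds for all orders up to
$n$, and let $|m|=n$, $\dc(\bx_0)\ge2n+2$. In $B(\bx_0,1)$ we have
$\dc\ge2n+1/2$, and $u=\p_x^m\psi$ satisfies
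\[
(H-E)u=-\sum_{0\ne j\le m}\binom mj\,\p_x^j\CV\;\p_x^{m-j}\psi .
\]
Here $|\p_x^j\CV|\lesssim C_1^{|j|}j!\,\dc^{-|j|-1}$ and
$\binom mjj!\le n^{|j|}$. If $C\ge2C_1$, then by \eqref{eq:harnack} both $u$ and
$(H-E)u$ are bounded in $B(\bx_0,1)$ by $C_2C^n\psi(\bx_0)$, where $C_2$ depends
neither on $n$ nor on $C$. Proposition \ref{prop:GT} for $e^{-F}u$ gives
$|\nabla_xu(\bx_0)|\le C_3C^n\psi(\bx_0)$ with a constant $C_3$ of the same kind.
It remains to take $C\ge C_3$.
\end{proof}

Next we isolate the contribution of the cusp at $x=y$. Put
\[
w(x)=\psi(x,x)^{1/2}.
\]

\begin{lem}\label{lem:K}
In the sense of distributions,
\begin{align}\label{eq:K}
(1-\Delta_x)(1-\Delta_y)\psi=-4\pi w(x)^2\delta(x-y)+K(x,y),
\end{align}
where $K$ is a symmetric function such that
\begin{align}
|K|&\lesssim(\varrho\varrho^*)^{-\frac54}\,\psi,\label{eq:K1}\\
|\nabla_xK|&\le C_\eps\,\psi&&\text{if }\ \varrho,\varrho^*\ge\eps,\label{eq:K2}\\
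|\p_x^mK|&\le C^{|m|+1}(1+|V(y)|)\,\psi&&\text{if }\ \dc\ge2|m|+8.\label{eq:K3}
\end{align}
\end{lem}

\begin{proof}
By the eigenvalue equation,
\begin{align}\label{eq:Dy}
\Delta_y\psi=2(\CV-E)\psi-\Delta_x\psi .
\end{align}
Substituting $\psi=e^F\phi$ in the last term we get
\[
\Delta_y\psi=(W+2V(y))\psi
-e^F\big(\Delta_x\phi+2\nabla_xF\cdot\nabla_x\phi+(|\nabla_xF|^2+q_1)\phi\big),
\]
where $q_1$ is smooth and bounded together with its derivatives. By
\eqref{eq:harnack} and \eqref{eq:near} we have
$|\p_x^m\psi|\le C_m\varrho^{1-|m|}\psi$ for $m\ne0$, and
$|\psi(\bx)-\theta(x-y)w(y)^2|\lesssim\min\{1,|x-y|\}\psi(\bx)$. Therefore
$(1-\Delta_y)\psi=-w(y)^2\theta(x-y)W+G$, where
\[
|\p_x^mG|\lesssim
\big(\varrho^{-\frac12-|m|}+|V(y)|\,(1+\varrho^{1-|m|})\big)\psi,\qquad|m|\le3 .
\]
For a fixed $y\notin\{z_i\}$ the function $G(\cdot,y)$ is smooth outside finitely
many points, and its derivatives up to order two are locally integrable. So it
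belongs to $W^{2,1}_{\rm loc}(\R^3)$. Since $\Delta_xW=-4\pi\delta(x-y)$, we
obtain \eqref{eq:K} with a function $K$ that satisfies \eqref{eq:K2} and
\[
|K|\lesssim\big(\varrho^{-\frac52}+(\varrho\varrho^*)^{-1}\big)\psi .
\]
This gives \eqref{eq:K1} if $\varrho\ge\varrho^*$. The other two terms in
\eqref{eq:K} are symmetric, hence so is $K$, and \eqref{eq:K1} holds in general.
Finally, by \eqref{eq:Dy}, on the set $\dc>0$ we have
$K=(1-\Delta_x)\big(\psi+\Delta_x\psi-2(\CV-E)\psi\big)$. Thus \eqref{eq:K3}
follows from \eqref{eq:far} and the Leibniz rule, as in the previous proof.
\end{proof}

\subsection{Decay}
The next lemma is a quantitative form of the bounds of S.~Agmon \cite{Ag} and of
R.~Carmona and B.~Simon \cite{CS}, and we prove it by their methods. For the
Feynman--Kac formula and the properties of semigroups used below see \cite{Sim}.

\begin{lem}\label{lem:decay}
If $|y|\le|x|$, then
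\begin{align}\label{eq:decay}
\big|\log\psi(x,y)+a|x|+b|y|\big|\lesssim(1+|x|)^{1/2}.
\end{align}
\end{lem}

\begin{proof}
\textit{Upper bound.} For $0<\eps\le1/2$ and $L=C_0/\eps$ define on $\R^6$
\[
f=(1-\eps)\big(a\max\{|x|,|y|\}+b\,(\min\{|x|,|y|\}-2L)_+\big).
\]
Take a partition of unity $j_0^2+j_1^2=1$ on $\R^3$ with $j_0=0$ for $|x|\ge2L$,
$j_1=0$ for $|x|\le L$, and $|\nabla j_0|+|\nabla j_1|\lesssim L^{-1}$. On
functions supported where $j_1(x)j_1(y)\ne0$ we have $H\ge-C/L$, and everywhere
$|\nabla f|^2\le(1-\eps)(a^2+b^2)$. On functions supported where
$j_1(x)j_0(y)\ne0$, or where $j_0(x)j_1(y)\ne0$, we have $H\ge-b^2/2-C/L$, and on
these sets $|\nabla f|^2\le(1-\eps)a^2$. For large $C_0$, \eqref{eq:ab} and the IMS
formula give
\[
H-E-\tfrac12|\nabla f|^2\ge c\eps-C\1_{\{|x|,|y|\le2L\}} .
\]
The same holds for $f_n=\min\{f,n\}$ in place of $f$. The form of
$H-E-\frac12|\nabla f_n|^2$ vanishes on $e^{f_n}\psi$. Letting $n\to\infty$ we find
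that $\|e^f\psi\|\le e^{C/\eps}$, and then $e^f\psi\le e^{C/\eps}$ pointwise by
\eqref{eq:harnack}. Now take $\eps=\frac12(1+|x|)^{-1/2}$.

\textit{Lower bound.} Let $X_t,Y_t$ be independent Brownian motions starting at
$x,y$. Then
\begin{align}\label{eq:FK}
\psi(x,y)=e^{TE}\,\mathbb E\Big[e^{-\int_0^T\CV(X_t,Y_t)dt}\,\psi(X_T,Y_T)\Big],
\qquad T>0 .
\end{align}
Given $X_T$ and the path $Y$, the variable $X_t$ is Gaussian with variance
$t(T-t)/T$. Hence the conditional expectation of $\int_0^TW\,dt$ is at most
$C\sqrt T$. Let $B=B(0,1)$. Using Jensen's inequality and $V\le0$ we get
\[
\psi(x,y)\gtrsim e^{TE-C\sqrt T}\,(e^{T\Delta/2}\1_B)(x)\,(e^{-Th}\1_B)(y).
\]
Choose $T=2+|x|/a$ and $T_1=1+|y|/b\le T-1$. The positive continuous functions
$e^{-tb^2/2}e^{-th}\1_B$ converge uniformly to a ground state of $h$ as
$t\to\infty$, so they are bounded from below on $B$ for $t\ge1$. Since
$e^{-T_1h}\ge e^{T_1\Delta/2}$ as kernels,
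\[
(e^{T\Delta/2}\1_B)(x)\gtrsim T^{-\frac32}e^{-a|x|/2},\qquad
(e^{-Th}\1_B)(y)\gtrsim T^{-\frac32}e^{-b|y|/2}e^{(T-T_1)b^2/2}.
\]
By \eqref{eq:ab} the product of these bounds gives
$\log\psi\ge-a|x|-b|y|-C\sqrt T$.
\end{proof}

We also need to know that the error in \eqref{eq:decay} varies slowly along the
diagonal.

\begin{lem}\label{lem:omega}
The function $\omega(x)=e^{(a+b)|x|/2}w(x)$ satisfies
\[
|\log\omega(x)-\log\omega(y)|\lesssim1+|x-y|^{2/3},\qquad x,y\in\R^3 .
\]
\end{lem}

\begin{proof}
Write $|x|=2R$. If $R$ is bounded or $|x-y|\ge R^{3/4}$, the claim follows from
\eqref{eq:decay}. Assume that $R$ is large and $|x-y|<R^{3/4}$.

Let $T=\tau R$, and let $\psi_T\le\psi$ be the right-hand side of \eqref{eq:FK}
with $\CV$ replaced by $W$. Consider starting points $(z,z)$ with $R\le|z|\le4R$.
On paths that stay within distance $R/2$ of the starting point,
$\int_0^T|\CV-W|\,dt\lesssim\tau$. The remaining paths have probability at most
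$Ce^{-cR^2/T}$. Also $\mathbb E\,e^{2\int_0^T|\CV-W|dt}\le Ce^{CT}$, because
$\CV-W$ is in the Kato class. By the Cauchy--Schwarz inequality the remaining paths
contribute at most $Ce^{C\tau R-cR/\tau}$ to \eqref{eq:FK}. For a small fixed
$\tau$ this is less than $\psi(z,z)/2$, by \eqref{eq:decay}. Thus
$\psi(z,z)\asymp\psi_T(z,z)$, and the function
\[
\varphi(z)=\log\psi_T(z,z)+(a+b)|z|,\qquad R\le|z|\le4R,
\]
satisfies $\varphi=2\log\omega+O(1)$ and $|\varphi|\lesssim R^{1/2}$.

The processes $X_t+Y_t$ and $X_t-Y_t$ are independent, and $W$ depends only on the
second one. Hence $\psi_T(z,z)=\int e^{-|z-z'|^2/T}\mu(z')\,dz'$ with a bounded
positive function $\mu$. It follows that $\log\psi_T(z,z)+|z|^2/T$ is convex, so
the Hessian of $\varphi$ is bounded from below by $-C/R$. Taylor's formula with
step $R^{3/4}$ in the direction of $\nabla\varphi$ now gives
$|\nabla\varphi(z)|\lesssim R^{-1/4}$ for $3R/2\le|z|\le3R$. Therefore
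$|\varphi(x)-\varphi(y)|\lesssim R^{-1/4}|x-y|\le|x-y|^{2/3}$.
\end{proof}

\section{Matrices}\label{sect:mat}

The first lemma converts singular values of an off-diagonal block into positive
directions.

\begin{lem}\label{lem:block}
Let $A_1,A_2,B$ be real $n\times n$ matrices. Suppose that $\|A_1\|\le\alpha_1$,
$\|A_2\|\le\alpha_2$ and $s_j(B)\ge\varsigma$, where
$\varsigma^2\ge2\alpha_1\alpha_2>0$. Then there is a $j$-dimensional space of
vectors $(\xi,\eta)\in\R^{2n}$ on which $|\eta|=\varsigma\alpha_2^{-1}|\xi|$ and
\[
\xi\cdot A_1\xi+2\,\xi\cdot B\eta+\eta\cdot A_2\eta
\ge\frac{\varsigma^2}{2\alpha_2}\,|\xi|^2 .
\]
\end{lem}

\begin{proof}
By the singular value decomposition there is an orthogonal matrix $O$ such that
$\xi\cdot BO\xi\ge\varsigma|\xi|^2$ on a subspace of dimension $j$. For
$\eta=\varsigma\alpha_2^{-1}O\xi$ the form is at least
$(-\alpha_1+\varsigma^2/\alpha_2)|\xi|^2$.
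\end{proof}

The second lemma gives a polynomial obstruction to writing $|x-y|$ as a quotient of
two kernels of small rank.

\begin{lem}\label{lem:alg}
For each $m\ge1$ there exist $n$ and real numbers $c_S$, indexed by the subsets
$S\subset\{1,\dots,n\}^2$, with the following properties.
\begin{enumerate}
\item The polynomial
$\Pi(A,B)=\sum_Sc_S\prod_{(i,j)\in S}A_{ij}\prod_{(i,j)\notin S}B_{ij}$ vanishes
whenever the $n\times n$ matrices $A$ and $B$ have rank at most $m$.
\item The function $\sum_Sc_S\prod_{(i,j)\in S}|x_i-y_j|$ does not vanish
identically on any non-empty open subset of $\R^{3n}\times\R^{3n}$.
\end{enumerate}
\end{lem}

\begin{proof}
Write each of $A$, $B$ as a product of an $n\times m$ and an $m\times n$ matrix.
The $2^{n^2}$ products in (1) become polynomials of degree $2n^2$ in $4mn$
variables. They lie in a space of dimension at most $(2n^2+1)^{4mn}$, which is
less than $2^{n^2}$ for large $n$. So (1) holds with some $c_S$ that are not all
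zero.

Suppose that the function in (2) vanishes on an open set. It is continuous, and it
is real analytic on the dense connected set where $x_i\ne y_j$ for all $i,j$. Hence
it vanishes everywhere. Write it as $f_0+|x_1-y_1|f_1$, where $f_0,f_1$ are sums of
the same type without the factor $|x_1-y_1|$. Near a point at which $x_1=y_1$ is
the only coincidence, $f_0$ and $f_1$ are analytic. On each line $x_1=y_1+t\be$,
$|\be|=1$, the identity $f_0+|t|f_1=0$ gives $f_0=-tf_1=tf_1$. So $f_0$ and $f_1$
vanish on an open set. Removing the factors one by one in this way we conclude that
all $c_S$ are zero, a contradiction.
\end{proof}

\section{Expansion of $\psi$ for atoms}\label{sect:atom}

In this section $V(x)=-Z/|x|$, so that $b=Z>a$. By Lieb's bound \cite{Li}, a nucleus
of charge $Z$ binds fewer than $2Z+1$ electrons, and hence $Z>1/2$. The leading
behaviour of $\psi$ as $|x|\to\infty$ was studied in \cite{CHH,KD}. We need all
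terms of the expansion, with control of the constants.

Fix a unit vector $\be$ and write $x=r\be$, $s=|y|$, $t=\be\cdot y/|y|$. Let
$\chi=e^{-Zs}$ be the ground state of $h$, let $P_\ell$ be the Legendre
polynomials, and let $\BL^2$ be the squared angular momentum in the variable $y$.
Define a function with values in $L^2(\R^3)$ by
\[
U(r)=e^{ar}r^{1-\beta}\,\psi(r\be,\cdot\,),\qquad\beta=(Z-1)/a .
\]
We call a function $G:[1,\infty)\to L^2(\R^3)$ \textit{admissible} if it is locally
of class $W^{2,2}$ and $G(r)\in D(h)\cap D(\BL^2)$ for a.e.~$r$. The function
$\psi\in W^{2,2}(\R^6)$ is invariant under simultaneous rotations of $x$ and $y$,
so the squared angular momenta in $x$ and in $y$ agree on it. Consequently $U$ is
admissible, and the eigenvalue equation takes the form $\CL U=0$, where
\begin{align*}
\CL&=-\frac12\p_r^2+\Big(a-\frac\beta r\Big)\p_r+h+\frac{Z^2}2+\CQ(r),\\
\CQ(r)&=\frac{\BL^2-\beta(\beta-1)}{2r^2}+W-\frac1r,\qquad W=\frac1{|r\be-y|}.
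\end{align*}
Considering the cases $s\le r/2$ and $s>r/2$ separately we obtain
\begin{align}\label{eq:multi}
\Big|W-\sum_{\ell<m}\frac{s^\ell P_\ell(t)}{r^{\ell+1}}\Big|
\le2\Big(\frac{2s}r\Big)^m\Big(W+\frac1r\Big),\qquad m\ge1 .
\end{align}
Note also that $\|We^{-Zs/2}\|\lesssim r^{-1}$. Therefore
\begin{align}\label{eq:Q}
\CQ(r)\ge-Cr^{-1},\qquad\|\CQ(r)\chi\|\lesssim r^{-2},\qquad r\ge1 .
\end{align}

\subsection{The formal series}
Let $\CP_k$ be the space of functions
$p=\sum_{0\le\ell\le j\le k}p[j,\ell]\,s^jP_\ell(t)$. Put
\[
\|p\|_*=\sum_{j,\ell}|p[j,\ell]|\,(j+1)!\,Z^{-j},\qquad
\lu p\ru=\frac{(p\chi,\chi)}{(\chi,\chi)} .
\]
Since $|p|\le\|p\|_*e^{Zs}$, we have $|\lu p\ru|\le8\|p\|_*$. The product
$P_\ell P_{\ell'}$ is a convex combination of the $P_n$ with $n\le\ell+\ell'$.
Hence for $p\in\CP_k$,
\begin{align}\label{eq:mult}
s^\ell P_\ell\,p\in\CP_{k+\ell},\qquad
\|s^\ell P_\ell\,p\|_*\le Z^{-\ell}\,\frac{(k+\ell+1)!}{(k+1)!}\,\|p\|_* .
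\end{align}
Observe that $(h+Z^2/2)(p\chi)=\chi Dp$ with $D=-\frac12\Delta+Z\p_s$. Polynomial
solutions of $Dp=q$ are a classical tool, due to A.~Dalgarno and J.T.~Lewis
\cite{DL}. We record a bound for them.

\begin{lem}\label{lem:D}
If $q\in\CP_{k-1}$ and $\lu q\ru=0$, then $Dp=q$ for some $p\in\CP_k$ with
$\|p\|_*\le8Z^{-2}\|q\|_*$.
\end{lem}

\begin{proof}
We have
$D(s^jP_\ell)=\big(Zjs^{j-1}-\frac12(j-\ell)(j+\ell+1)s^{j-2}\big)P_\ell$.
To the monomial $s^mP_\ell$, $m\ge\ell$, assign $p=\sum_jc_js^jP_\ell$, where
$\max\{\ell,1\}\le j\le m+1$ and
\[
c_{m+1}=\frac1{Z(m+1)},\qquad
c_j=\frac{(j+1)(j+2)-\ell(\ell+1)}{2Zj}\,c_{j+1}.
\]
Then $Dp=s^mP_\ell$ if $\ell\ge1$, and $Dp=s^m-c_1/s$ if $\ell=0$. The numbers
$\pi_j=c_j(j+1)!Z^{-j}$ satisfy $j\pi_j\le\frac12(j+1)\pi_{j+1}$. Hence
$\pi_{m+1-i}\le2^{-i}(i+1)\pi_{m+1}$, and
$\|p\|_*\le4\pi_{m+1}\le8Z^{-2}\|s^mP_\ell\|_*$. By linearity we find $p$ with the
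required bound and with $Dp=q-\text{const}/s$. The constant is zero because
$\lu Dp\ru=\lu q\ru=0$.
\end{proof}

The series $\sum_kr^{-k}p_k\chi$ is a formal solution of $\CL U=0$ if $p_{-1}=0$,
$p_0=1$ and
\begin{align}\label{eq:rec}
\begin{split}
Dp_k&=a(k-1)p_{k-1}+v_k,\qquad k\ge1,\\
v_k&=\tfrac12\big((k-2-\beta)(k-1-\beta)-\BL^2\big)p_{k-2}
-\sum_{\ell=1}^{k-1}s^\ell P_\ell\,p_{k-1-\ell}.
\end{split}
\end{align}

\begin{lem}\label{lem:formal}
The system \eqref{eq:rec} has a solution $p_k\in\CP_k$ with
$\|p_k\|_*\le C^k(k+1)!$. The functions $U_N=\sum_{k\le N}r^{-k}p_k\chi$ are
admissible, and
\begin{align}\label{eq:res}
\|\CL U_N(r)\|\le(CN)^Nr^{-N-1},\qquad N\ge1,\ r\ge1 .
\end{align}
\end{lem}

\begin{proof}
For $k=1$ the right-hand side of the equation for $p_k$ is zero. Suppose that
$p_j$, $j<k$, have been found, that $\|p_j\|_*\le\Gamma^j(j+1)!$ with some
$\Gamma\ge2/Z$, and that the right-hand side has mean value zero. We take $p_k$
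from Lemma \ref{lem:D} and add a constant so that
$ak\lu p_k\ru=-\lu v_{k+1}\ru$. This is possible because $v_{k+1}$ does not involve
$p_k$, and it makes the next equation solvable. By \eqref{eq:mult},
$\|v_j\|_*\lesssim\Gamma^{j-2}(j+1)!$ for $j=k,k+1$. Hence
$\|p_k\|_*\le C\Gamma^{k-1}(k+1)!$ with $C$ independent of $k$ and $\Gamma$. The
induction closes if $\Gamma\ge C$.

As $(Zs)^j\le4^jj!\,e^{Zs/4}$, it follows that
\begin{align}\label{eq:pk}
s^m|p_k|\chi\le C^{k+m}\,k!\,m!\,e^{-Zs/2}.
\end{align}
The same bound holds for $\BL^2p_k$. In $\CL(r^{-k}p_k\chi)$ expand $W$ by
\eqref{eq:multi} with $m=\max\{N-k,1\}$. In the sum over $k$ all powers $r^{-j}$,
$j\le N$, cancel by \eqref{eq:rec}. What is left consists of the remainders from
\eqref{eq:multi} and of terms of order $r^{-N-1}$, $r^{-N-2}$ containing $p_{N-1}$,
$p_N$. Now \eqref{eq:pk} gives \eqref{eq:res}.
\end{proof}

\subsection{The remainder}
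For an admissible $G$ write $G(r)=\gamma(r)\chi+G^\perp(r)$ with
$G^\perp\perp\chi$. If $\eta=\|G\|$, then wherever $\eta>0$ we have
\begin{align}\label{eq:kato}
\eta\eta'=(G,G'),\qquad\eta\eta''\ge(G,G'')\quad\text{a.e.}
\end{align}

\begin{lem}\label{lem:ode}
There are constants $C_0,C$ with the following property. Let $\nu\in\R$,
$r_0\ge C_0(1+|\nu|)$, and suppose that
$r^{-2}\|G(r)\|+\|\CL G(r)\|\le Sr^{-\nu}$ for $r\ge r_0$. Then
\[
\|G^\perp(r)\|+|\gamma'(r)|\le C\big(S+r_0^\nu\|G(r_0)\|\big)r^{-\nu},
\qquad r\ge r_0 .
\]
\end{lem}

\begin{proof}
On the orthogonal complement of $\chi$ we have $h+Z^2/2\ge3Z^2/8$. Take the scalar
product of $\CL G$ with $G^\perp$ and use \eqref{eq:Q}, \eqref{eq:kato}. For large
$C_0$ the function $\eta=\|G^\perp\|$ satisfies
\[
-\tfrac12\eta''+(a-\beta/r)\eta'+\tfrac14Z^2\eta\le CSr^{-\nu}
\]
wherever it is positive. For $r\ge r_0$ the operator on the left maps $r^{-\nu}$ to
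a function larger than $\frac18Z^2r^{-\nu}$, and $e^{ar}$ to a positive function.
Since $\eta$ grows at most polynomially, the maximum principle gives
$\eta\le(CS+r_0^\nu\eta(r_0))r^{-\nu}+\eps e^{ar}$ for every $\eps>0$. This is the
bound for $G^\perp$.

The scalar product of $\CL G$ with $\chi$ gives
$-\frac12\gamma''+(a-\beta/r)\gamma'=f$ with $|f|\lesssim Sr^{-\nu}$. As $\gamma$
grows at most polynomially,
\[
\gamma'(r)=2\int_r^\infty e^{-2a(\rho-r)}(\rho/r)^{2\beta}f(\rho)\,d\rho .
\]
For large $C_0$ we have $(\rho/r)^{2|\beta|+|\nu|}\le e^{a(\rho-r)}$, and hence
$|\gamma'|\lesssim Sr^{-\nu}$.
\end{proof}

\begin{thm}\label{thm:exp}
There are constants $A\ne0$ and $C$ such that
\begin{align}\label{eq:exp}
\|U(r)-AU_N(r)\|\le(CN/r)^N,\qquad N\ge1,\ r\ge CN .
\end{align}
\end{thm}

\begin{proof}
First we show that $\eta=\|U\|$ grows at most polynomially. By \eqref{eq:decay},
$\eta\lesssim e^{C\sqrt r}$. By \eqref{eq:Q} and \eqref{eq:kato},
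$-\frac12\eta''+(a-\beta/r)\eta'-C\eta/r\le0$. If $\mu$ is large, then $r^\mu$ and
$e^{ar}$ satisfy the opposite inequality for $r\ge r_1$. The maximum principle,
applied to the quotient $\eta/(r^\mu+\eps e^{ar})$, gives $\eta=O(r^\mu)$ as
$\eps\to0$. We may assume that $\mu-1/2$ is a positive integer.

If $U=O(r^\mu)$, then Lemma \ref{lem:ode} for $G=U$ shows that $U^\perp$ and
$\gamma'$ are $O(r^{\mu-2})$. Thus $\mu$ can be lowered by one as long as $\mu>1$.
At $\mu=1/2$ we find that $\gamma(r)$ has a limit $A$ and $U=A\chi+O(r^{-1/2})$.

Now let $G=U-AU_N=O(r^{-1/2})$. By Lemma \ref{lem:ode} and \eqref{eq:res}, a bound
$G=O(r^{-\mu})$, $\mu>0$, improves to $G=O(r^{-\mu-1}+r^{-N})$. Hence
$\mathcal B=\sup_{r\ge r_0}r^N\|G(r)\|$ is finite. We take $r_0=C_1N$ with a large
$C_1$, so that $\|G(r_0)\|\le C^N$ by \eqref{eq:pk}. Lemma \ref{lem:ode} with
$\nu=N+1$, together with $\gamma(r)=-\int_r^\infty\gamma'$, yields
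\[
\mathcal B\le C\big(\mathcal B/r_0+(CN)^N+r_0^{N+1}\|G(r_0)\|\big).
\]
For large $C_1$ the first term on the right is absorbed, and \eqref{eq:exp}
follows.

If $A=0$, then \eqref{eq:exp} with $N=\lfloor r/(2C)\rfloor$ shows that $U$ decays
exponentially. This contradicts the lower bound in \eqref{eq:decay}.
\end{proof}

\subsection{The leading coefficients}
Put $d_{k\ell}=p_k[k,\ell]$. We show that a positive proportion of these numbers
are not small.

\begin{lem}\label{lem:d}
There are constants $c>0$ and $\varkappa\in\mathbb N$ such that for all large
$\ell$ the set
\[
S_\ell=\{k:\ \ell\le k\le\varkappa\ell,\ |d_{k\ell}|\ge\ell^{-2}\}
\]
has at least $c\ell$ elements.
\end{lem}

\begin{proof}
\textit{Step 1: a generating function.} Let
$\Phi_k(t)=\sum_\ell d_{k\ell}P_\ell(t)$. The terms of degree $k-1$ in
\eqref{eq:rec} give
\[
Zk\Phi_k=a(k-1)\Phi_{k-1}-\sum_{\ell=1}^{k-1}P_\ell\Phi_{k-1-\ell},\qquad\Phi_0=1 .
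\]
So $\Phi=\sum_ku^k\Phi_k$ solves
$(Z-au)\p_u\Phi=\big(1-(1-2tu+u^2)^{-1/2}\big)\Phi$. For $|u|<1$, $|t|\le1$ it
follows that
\[
\Theta(u,t):=\Phi(-u,-t)=\Big(1+\frac{au}Z\Big)^{-\frac1a}
\exp\int_0^u\frac{dv}{(Z+av)\sqrt{1-2tv+v^2}} .
\]
The coefficient of $P_\ell(t)$ in $\Theta$ is $u^\ell g_\ell(u)$, where
\begin{align}\label{eq:gseries}
g_\ell(u)=\sum_{j\ge0}(-1)^jd_{\ell+j,\ell}\,u^j .
\end{align}

\textit{Step 2: an integral for $g_\ell$.} Let $0<u<1$, $\ell\ge1$, and put
$t(z)=(z+z^{-1})/2$. The function $\Theta(u,\cdot)$ is analytic and bounded in
$\mathbb C\setminus[t(u),\infty)$. We use two formulas for the Legendre function of
the second kind, see \cite[Ch.~III]{Er}:
\[
Q_\ell(t)=\frac12\int_{-1}^1\frac{P_\ell(t')}{t-t'}\,dt',\qquad
Q_\ell(t(z))=z^{\ell+1}\int_0^1\frac{\xi^\ell\,d\xi}{\sqrt{(1-\xi)(1-\xi z^2)}},
\quad0<z<1 .
\]
By the first one, $u^\ell g_\ell=\frac{2\ell+1}{2\pi i}\oint\Theta Q_\ell\,dt$ over
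a contour around $[-1,1]$. Deforming the contour onto the cut we get
\[
u^\ell g_\ell(u)=\frac{2\ell+1}\pi\int_{t(u)}^\infty
\operatorname{Im}\Theta(u,t+i0)\,Q_\ell(t)\,dt .
\]
Substitute $t=t(z)$, $z=\lambda u$, $0<\lambda<1$, so that
$1-2tv+v^2=(v-z)(v-z^{-1})$. Splitting the integral in the exponent of $\Theta$ at
$v=z$, we see that it equals $I(z)+iJ$, where
\begin{align*}
I(z)&=z\int_0^1\frac{d\xi}{(Z+az\xi)\sqrt{(1-\xi)(1-\xi z^2)}},\\
J&=\int_z^u\frac{dv}{(Z+av)\sqrt{(v-z)(z^{-1}-v)}}
=\int_\lambda^1\frac{u\sqrt\lambda\;d\xi}
{(Z+au\xi)\sqrt{(\xi-\lambda)(1-\lambda\xi u^2)}} .
\end{align*}
Consequently,
\begin{align}\label{eq:g}
g_\ell(u)=\frac{2\ell+1}{2\pi}\Big(1+\frac{au}Z\Big)^{-\frac1a}
\int_0^1\!\!\int_0^1
\frac{\lambda^{\ell-1}\xi^\ell\,(1-\lambda^2u^2)\,e^{I(\lambda u)}\sin J}
{\sqrt{(1-\xi)(1-\xi\lambda^2u^2)}}\,d\xi\,d\lambda .
\end{align}

\textit{Step 3: an upper bound.} Let $\sigma=(Z+a)^{-1}$. Choose $\eps>0$ with
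$a(1+\eps)<Z$, and consider the domain
\[
\Omega=\{u\ne\pm1:\ |u|<1+\eps,\ |\arg(1-u)|<3\pi/4,\ |\arg(1+u)|<3\pi/4\},
\]
which is star-shaped about the origin. In $\Omega$ we have $|\arg(1-u^2)|<3\pi/4$,
and hence
\begin{align}\label{eq:comp}
|1-\xi u^2|\asymp1-\xi+|1-u^2|,\qquad0\le\xi\le1 .
\end{align}
With the second formula for $J$, \eqref{eq:g} continues $g_\ell$ analytically to
$\Omega$. By \eqref{eq:comp}, replacing $Z+az\xi$ by $Z+az$ changes $I(z)$ by a
bounded amount. So
\[
I(z)=\frac1{Z+az}\log\frac{1+z}{1-z}+O(1),\qquad z\in\Omega .
\]
Thus $|e^{I(z)}|\lesssim|1-z^2|^{-\sigma}$ in $\Omega$, and
$e^{I(z)}\asymp(1-z)^{-\sigma}$ for $0<z<1$. Put $\delta=1-\lambda+|1-u^2|$. By
\eqref{eq:comp},
\[
|1-\lambda^2u^2|\asymp\delta,\qquad|1-\xi\lambda^2u^2|\gtrsim\delta,\qquad
|J|\lesssim\big((1-\lambda)/\delta\big)^{1/2}\le1 .
\]
The integrand in \eqref{eq:g} is therefore bounded by a constant times
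$\lambda^{\ell-1}(1-\lambda)^{1/2}\xi^\ell(1-\xi)^{-1/2}\delta^{-\sigma}$. Hence
$|g_\ell(u)|\lesssim\ell^{-1}|1-u^2|^{-\sigma}$ in $\Omega$, uniformly in $\ell$.
Following \cite{FO}, we compute the $j$th Taylor coefficient by Cauchy's formula
on the circle $|u|=1+\eps/2$, indented near $\pm1$ along the rays
$|\arg(1\mp u)|=2\pi/3$ and the arcs $|1\mp u|=\eps/(4j+4)$. This gives
\begin{align}\label{eq:dup}
|d_{\ell+j,\ell}|\lesssim\ell^{-1}(j+1)^{\sigma-1},\qquad j\ge0 .
\end{align}

\textit{Step 4: a lower bound.} Let $u=1-1/\ell$. The midpoint of $[z,z^{-1}]$ is
at least $1$, so the first formula for $J$ shows that $0\le J\le\pi/(2Z)<\pi$.
Thus the integrand in \eqref{eq:g} is non-negative. If $1-\lambda$ and $1-\xi$ lie
between $1/(2\ell)$ and $1/\ell$, then $\sin J\asymp1$ and the integrand is
comparable with $\ell^\sigma$. By \eqref{eq:gseries},
\[
\sum_{j\ge0}|d_{\ell+j,\ell}|\,e^{-j/\ell}\ge g_\ell(1-1/\ell)\ge c_1\ell^{\sigma-1}.
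\]
By \eqref{eq:dup} there is a constant $\tau>0$ such that, for large $\ell$, the
terms with $j<\tau\ell$ or $j>\ell/\tau$ contribute at most $c_1\ell^{\sigma-1}/3$.
Among the other terms, those with $|d_{\ell+j,\ell}|<\ell^{-2}$ contribute
$O(\ell^{-1})$, which is also at most $c_1\ell^{\sigma-1}/3$. Each remaining term
is $O(\ell^{\sigma-2})$ by \eqref{eq:dup}. So there are at least $c\ell$ of them.
\end{proof}

\section{Proof of Theorems \ref{thm:inf} and \ref{thm:rate}}\label{sect:proof}

\subsection{Proof of Theorem \ref{thm:inf}}
Suppose that $\Psi$ has at most $m\ge1$ positive eigenvalues. Since $\psi$ is
continuous, approximation of $\delta$-functions shows that every matrix
$\{\psi(\zeta_i,\zeta_j)\}$, $\zeta_i\in\R^3$, has at most $m$ positive
eigenvalues. Let $n$, $c_S$ and $\Pi$ be given by Lemma \ref{lem:alg} with $15m$ in
place of $m$.

Fix a unit vector $\be$ and a ball $B(y_0,3)$ that contains no nuclei. For large
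$r$ put $\mu=\psi(r\be,y_0)$ and $\tau=e^{-(b-a)r/7}$. By \eqref{eq:harnack} and
interior elliptic estimates, on $B(r\be,2)\times B(y_0,2)$ we have $\psi\asymp\mu$,
and the derivatives of $\psi$ up to order four are $O(\mu)$.

Take any points $x_1,\dots,x_n\in B(r\be,2)$ and $y_1,\dots,y_n\in B(y_0,2)$. By
Lemma \ref{lem:decay},
\[
\psi(x_i,x_j)\le e^{-(a+b)r+C\sqrt r},\qquad\psi(y_i,y_j)\le C,\qquad
\mu\ge e^{-ar-C\sqrt r}.
\]
Apply Lemma \ref{lem:block} to the matrix of values of $\psi$ at these $2n$ points.
It shows that
\[
s_{m+1}\big(\{\psi(x_i,y_j)\}\big)\le e^{-(a+b)r/2+C\sqrt r}\lesssim\mu\tau^3 .
\]
So the matrix $A=\{\psi(x_i,y_j)/\mu\}$ is within $O(\tau^3)$ of a matrix of rank
at most $m$, uniformly in the choice of the points.

Now let $x_i=r\be+\xi_i$ with $|\xi_i|<1$, and $y_j\in B(y_0,1)$. In the equation
\[
W\psi=\tfrac12\Delta\psi+\big(E-V(x)-V(y)\big)\psi
\]
replace $\Delta$ by the $13$-point difference Laplacian in $\R^6$ with step $\tau$.
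The error is $O(\mu\tau^2)$. The previous paragraph applies to each of the $13$
shifted configurations, and multiplication by $V(x_i)$ or by $V(y_j)$ does not
increase the rank. Hence the matrix $B=\{A_{ij}/|x_i-y_j|\}$ is within $O(\tau)$ of
a matrix of rank at most $15m$.

The entries of $A$ and $B$ are bounded, so $\Pi(A,B)=O(\tau)$ by Lemma
\ref{lem:alg}(1). Dividing by $\prod_{i,j}B_{ij}\asymp r^{-n^2}$ we obtain
\[
\sum_Sc_S\prod_{(i,j)\in S}|r\be+\xi_i-y_j|=O\big(r^{n^2}e^{-(b-a)r/7}\big).
\]
For $r>|y_0|+2$ the left-hand side is $r^{n^2}$ times a convergent power series in
$1/r$. Therefore it vanishes for all such $r$, and for all $\xi_i$ and $y_j$. This
contradicts Lemma \ref{lem:alg}(2).

Lemma \ref{lem:block} involves only norms and singular values, so the same argument
applies to $-\Psi$. \qed

\subsection{Proof of the bound \eqref{eq:upper}}
Let $f\in L^2(\R^3)$ and $u=(1-\Delta)^{-1}f$, so that $\|u\|\le\|f\|$. The kernel
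$(\varrho\varrho^*)^{-11/8}$ is bounded by
\[
C\big(1+W^{11/8}+v(x)\big)\big(1+W^{11/8}+v(y)\big)
\]
with a compactly supported $v\in L^2(\R^3)$. Since $11/4<3$, after multiplication
by $e^{-c|x-y|}$ each term is either Hilbert--Schmidt or an integrable convolution
kernel. So
\begin{align}\label{eq:bdd}
(\varrho\varrho^*)^{-11/8}e^{-c|x-y|}\quad\text{is the kernel of a bounded operator.}
\end{align}
By \eqref{eq:K1} and Lemma \ref{lem:decay} the operator $K$ is bounded. Hence
\eqref{eq:K} implies
\begin{align}\label{eq:form}
(\Psi f,f)=-4\pi\|wu\|^2+(Ku,u).
\end{align}
Let $\CC=[-R,R)^3$, $R\ge1$. For the same reasons,
\begin{align}\label{eq:cut}
\|K-\1_\CC K\1_\CC\|\lesssim e^{-cR}.
\end{align}
We call a kernel \textit{small} if its absolute value is at most
$w(x)w(y)k(x,y)$, where $k\ge0$ is the kernel of an operator of norm at most one.

\textit{Step 1: a dyadic decomposition.} For $L=2^j$, $j\ge0$, let $\zeta_L$ be the
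convolution of $\1_{B(0,3L/2)}$ with $L$ copies of a fixed smooth radial
probability density supported in $B(0,1/2)$. These are the Ehrenpreis cut-offs, see
\cite[Ch.~1]{Ho}. We have $\zeta_L=1$ for $|x|\le L$, $\zeta_L=0$ for $|x|\ge2L$,
and $|\p^m\zeta_L|\le C^{|m|}$ for $|m|\le L$. Let $L_0\ge256$ be a large power of
two, to be fixed below. Put $K_0=\zeta_{L_0}(x-y)K$ and
\[
K_L=(\zeta_{2L}-\zeta_L)(x-y)\,\big(1-\zeta_{L/4}(x)+\zeta_{L/4}(y)\big)\,K,
\qquad L\ge L_0 .
\]
On $\CC\times\CC$ the symmetric part of $K_0+\sum_{L_0\le L\le4R}K_L$ equals $K$.
So these two kernels have the same quadratic form on $L^2(\CC)$.

\textit{Step 2: the kernels $K_L$.} As in \cite[Sect.~4]{SobE}, we obtain an
approximation of finite rank by discarding the high frequencies in one variable.
Here this is done after multiplication by a weight. Let
\[
G_L=e^{(a+b)|x|/2}K_L,\qquad\mathcal N(y)=(1+|V(y)|)\,\omega(y)w(y).
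\]
On the support of $K_L$ we have $L\le|x-y|\le4L$ and $|x|\ge L/4$, and so
$\dc\ge L/5$ if $L_0$ is large. By \eqref{eq:harnack},
$e^{(a+b)|x|/2}\psi(x,y)\le C^L\omega(y)w(y)$ there. By Cauchy's inequalities,
$|\p^me^{(a+b)|x|/2}|\le C^{|m|}e^{(a+b)|x|/2}$ for $|m|\le|x|$. Thus \eqref{eq:K3}
gives
\[
|\p_x^mG_L(x,y)|\le C^L\mathcal N(y),\qquad|m|\le L/16 .
\]
Consequently the Fourier transform of $G_L$ in $x$ is bounded by
$C^L|\xi|^{-L/16}\mathcal N(y)$.

Fix a real function $\eta$ with $|\eta(x)|\lesssim e^{-|x|^{3/4}}$ such that
$\int e^{-ix\cdot\xi}\eta(x)\,dx$ is compactly supported and equals $1$ for
$|\xi|\le1$. The Fourier transform of an even cut-off of Gevrey class $5/4$ has
these properties after normalization. Let $G_L^\Lambda$ be the convolution of $G_L$
with $\Lambda^3\eta(\Lambda x)$ in the variable $x$. Then
\begin{align*}
|G_L-G_L^\Lambda|&\le C^L\Lambda^{3-L/16}\,\mathcal N(y)&&\text{for all }x,y,\\
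|G_L-G_L^\Lambda|&\le C^L\Lambda^3e^{-(\Lambda|x-y|/2)^{3/4}}\,\mathcal N(y)
&&\text{for }|x-y|\ge8L .
\end{align*}
We use the first bound for $|x-y|<8L$ and the geometric mean of the two for
$|x-y|\ge8L$. With a large $\Lambda$, independent of $L$, $L_0$ and $R$, we get
$|G_L-G_L^\Lambda|\le e^{-L-|x-y|^{3/4}}\mathcal N(y)$. Since
$e^{-(a+b)|x|/2}=w(x)/\omega(x)$, Lemma \ref{lem:omega} implies
\[
\big|K_L-e^{-(a+b)|x|/2}G_L^\Lambda\big|
\lesssim e^{-L}\,w(x)w(y)\,(1+|V(y)|)\,e^{-\frac12|x-y|^{3/4}} .
\]
As $V\in L^2+L^\infty$, we can now fix $L_0$ so that the sum of the right-hand
sides over $L\ge L_0$ is small.

The function $G^\Lambda=\sum_{L_0\le L\le4R}G_L^\Lambda$ has its $x$-frequencies in
a fixed ball. By Bernstein's inequality,
$|\p_x^mG^\Lambda|\le C^{R+|m|}(1+|V(y)|)$ for $y\in\CC$ and all $m$. On
$\CC\times\CC$ it differs from its Taylor polynomial in $x$ of degree $n-1$ by at
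most $C^R(CR/n)^n(1+|V(y)|)$. Take $n=\lceil C'R\rceil$ with a large $C'$. Then on
$L^2(\CC)$ the operator $e^{-(a+b)|x|/2}G^\Lambda$ is within $O(e^{-R})$ of an
operator of rank $O(R^3)$.

\textit{Step 3: the kernel $K_0$.} For $|x-y|\le3L_0$ we have
$\psi(x,y)\asymp w(x)w(y)$. Let $0<4\eps'\le\eps<1$, and divide $\R^3$ into cubes
of side $\eps'$. Call a pair of cubes $(q,q')$ good if $\varrho,\varrho^*\ge\eps$
on $q\times q'$. On all other pairs $\varrho\varrho^*\le2\eps$, so that by
\eqref{eq:K1},
\[
|K_0|\lesssim\eps^{1/8}\,w(x)w(y)\,(\varrho\varrho^*)^{-11/8}\,\1_{\{|x-y|\le2L_0\}}.
\]
In view of \eqref{eq:bdd} we can fix $\eps$ so that this part of $K_0$ is small. On
a good pair we replace $K_0(x,y)$ by $K_0(x_q,y)$, where $x_q$ is the centre of
$q$. By \eqref{eq:K1} and \eqref{eq:K2} the error is at most
$C_\eps\eps'w(x)w(y)\1_{\{|x-y|\le3L_0\}}$, which is small for a suitable $\eps'$.
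The new kernel is constant in $x$ on each cube. So its restriction to
$\CC\times\CC$ has rank $O(R^3)$.

\textit{Step 4: conclusion.} By \eqref{eq:cut} and Steps 1--3, there is an operator
$S$ of rank at most $CR^3$ such that
\[
(Ku,u)\le(Su,u)+3\|wu\|^2+Ce^{-cR}\|u\|^2 .
\]
Since $3<4\pi$, \eqref{eq:form} shows that $(\Psi f,f)\le Ce^{-cR}\|f\|^2$ on the
kernel of $S(1-\Delta)^{-1}$. By the min-max principle, $\lambda_k^+\le Ce^{-cR}$
for $k>CR^3$. This is \eqref{eq:upper}. \qed

\subsection{Proof of the bound \eqref{eq:lower}}
We use the notation of Sect.~\ref{sect:atom}. Let $Y$ be a real normalized
spherical harmonic of a large degree $\ell$. The functions $|x|^{-1}f(|x|)Y(x/|x|)$,
$f\in L^2(0,\infty)$, form an invariant subspace of $\Psi$. On this subspace $\Psi$
acts with the kernel
\[
\Psi_\ell(r,s)=2\pi rs\int_{-1}^1\psi(r\be,y)P_\ell(t)\,dt .
\]
We claim that
\begin{align}\label{eq:claim}
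\Psi_\ell\ \text{ has at least }c\ell\text{ eigenvalues larger than }e^{-C\ell}.
\end{align}
There are $2\ell+1$ independent harmonics of degree $\ell$. Summing over
$\ell\le\ell_1$ we then obtain, for each large $\ell_1$, at least $c\ell_1^3$
eigenvalues of $\Psi$ larger than $e^{-C\ell_1}$. This implies \eqref{eq:lower}.

Let $n=\varkappa\ell$, $N=2n$ and $\rho=\Lambda n$, where $\Lambda$ is a large
number. Until $\Lambda$ is fixed, all constants are independent of it. By Theorem
\ref{thm:exp}, for $r\ge\rho$,
\begin{align}\label{eq:psil}
e^{ar}r^{-\beta}\Psi_\ell(r,s)=\frac{4\pi A}{2\ell+1}
\sum_{\ell\le j\le k\le N}p_k[j,\ell]\,r^{-k}s^{j+1}e^{-Zs}+\mathcal R(r,s),
\end{align}
where $\|\mathcal R(r,\cdot)\|_{L^2(0,\infty)}\le(C/\Lambda)^{2n}$.

The orthonormal polynomials of degree at most $N$ on $[1/2,1]$ have coefficients
bounded by $C^N$. Hence there are functions $\vartheta_0,\dots,\vartheta_N$
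supported in $[1/2,1]$ such that $|\vartheta_j|\le C^n$ and
$\int\vartheta_j(\xi)\xi^i\,d\xi=\delta_{ij}$ for $0\le i,j\le N$. For
$j,k\in S_\ell$ define
\[
f_k(r)=\Lambda^k\rho\,r^{-2-\beta}e^{ar}\vartheta_k(\rho/r),\qquad
\varphi_j(s)=(ns)^{-1}e^{Zs}\vartheta_j(s/n).
\]
Then $f_k$ is supported in $[\rho,2\rho]$, $\|\varphi_j\|\le C^n$, and for
$0\le i\le N$,
\[
\int f_k(r)\,e^{-ar}r^{\beta-i}\,dr=n^{-k}\delta_{ik},\qquad
\int\varphi_j(s)\,s^{i+1}e^{-Zs}\,ds=n^j\delta_{ij}.
\]
Moreover, $\int|f_k|e^{-ar}r^\beta\,dr\le(C\Lambda)^n$. We estimate the three
matrices
\[
A_1=\{(f_k,\Psi_\ell f_j)\},\qquad B=\{(f_k,\Psi_\ell\varphi_j)\},\qquad
A_2=\{(\varphi_k,\Psi_\ell\varphi_j)\},\qquad j,k\in S_\ell .
\]

Clearly $\|A_2\|\le C^n$. Since $b>a$, Lemma \ref{lem:decay} gives a $\delta>0$
such that $\psi(x,y)\lesssim e^{-(a+\delta)(|x|+|y|)}$ whenever
$1/2\le|x|/|y|\le2$. Therefore
\[
\|A_1\|\le\big(C\Lambda^2e^{-\delta\Lambda}\big)^n .
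\]
By \eqref{eq:psil}, $\|B-B^0\|\le(C/\Lambda)^n$, where
\[
B^0_{kj}=\frac{4\pi A}{2\ell+1}\,n^{j-k}p_k[j,\ell]\quad(j\le k),\qquad
B^0_{kj}=0\quad(j>k).
\]
By Lemma \ref{lem:formal},
$|p_k[j,\ell]|\le C^n(k+1)!/(j+1)!\le C^n(n+1)^{k-j}$, so that $\|B^0\|\le C^n$.
The matrix $B^0$ is triangular, its size is $\nu=\#S_\ell\ge c\ell$, and its
diagonal entries are at least $c\ell^{-3}$ in modulus, see Lemma \ref{lem:d}. For
$j=\lceil\nu/2\rceil$ we thus have
\[
(c\ell^{-3})^\nu\le|\det B^0|\le\|B^0\|^{j-1}\,s_j(B^0)^{\nu-j+1}.
\]
It follows that $s_j(B^0)\ge2\varsigma$, where $\varsigma=C_1^{-n}$ with a suitable
constant $C_1$.

Now we fix $\Lambda$ so large that $\|B-B^0\|\le\varsigma$, and that the product of
the above bounds for $\|A_1\|$ and $\|A_2\|$ is at most $\varsigma^2/2$. Lemma
\ref{lem:block} gives a $j$-dimensional space of vectors $(\xi,\eta)$ for which the
function $f=\sum_k(\xi_kf_k+\eta_k\varphi_k)$ satisfies
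\[
(\Psi_\ell f,f)\ge e^{-Cn}|\xi|^2,\qquad\|f\|\le e^{Cn}|\xi| .
\]
By the first inequality these functions form a space of dimension $j\ge c\ell/2$.
The min-max principle now gives \eqref{eq:claim}, and Theorem \ref{thm:rate} is
proved. \qed

\begin{thebibliography}{99}

\bibitem{Ag} S.~Agmon, \emph{Lectures on Exponential Decay of Solutions of
Second-Order Elliptic Equations}, Princeton University Press, 1982.

\bibitem{CS} R.~Carmona and B.~Simon, \emph{Pointwise bounds on eigenfunctions and
wave packets in $N$-body quantum systems. V. Lower bounds and path integrals},
Comm. Math. Phys. \textbf{80} (1981), 59--98.

\bibitem{CP} J.~Cioslowski and K.~Pernal, \emph{Unoccupied natural orbitals in
two-electron Coulombic systems}, Chem. Phys. Lett. \textbf{430} (2006), 188--190.

\bibitem{CPS} J.~Cioslowski, F.~Pratnicki and K.~Strasburger, \emph{Solitonic
natural orbitals in Coulombic systems}, J. Chem. Phys. \textbf{156} (2022), 034108.

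\bibitem{CSS} J.~Cioslowski, C.~Schilling and R.~Schilling, \emph{1-matrix
functional for long-range interaction energy of two hydrogen atoms},
arXiv:2303.06400.

\bibitem{CHH} J.M.~Combes, M.~Hoffmann-Ostenhof and T.~Hoffmann-Ostenhof,
\emph{Asymptotics of atomic ground states: the relation between the ground state of
helium and the ground state of He$^+$}, J. Math. Phys. \textbf{22} (1981),
1299--1305.

\bibitem{DL} A.~Dalgarno and J.T.~Lewis, \emph{The exact calculation of long-range
forces between atoms by perturbation theory}, Proc. Roy. Soc. London A \textbf{233}
(1955), 70--74.

\bibitem{Er} A.~Erd\'elyi et al., \emph{Higher Transcendental Functions}, Vol.~I,
McGraw-Hill, 1953.

\bibitem{FO} P.~Flajolet and A.~Odlyzko, \emph{Singularity analysis of generating
functions}, SIAM J. Discrete Math. \textbf{3} (1990), 216--240.

\bibitem{FSob} S.~Fournais and A.V.~Sobolev, \emph{Eigenvalue asymptotics for the
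one-particle density matrix and one-particle kinetic energy density operator},
arXiv:2608.09570.

\bibitem{FS} S.~Fournais and T.\O.~S\o rensen, \emph{Estimates on derivatives of
Coulombic wave functions and their electron densities}, J. Reine Angew. Math.
\textbf{775} (2021), 1--38.

\bibitem{Fr} G.~Friesecke, \emph{On the infinitude of non-zero eigenvalues of the
single-electron density matrix for atoms and molecules}, Proc. R. Soc. Lond. A
\textbf{459} (2003), 47--52.

\bibitem{GvL} K.J.H.~Giesbertz and R.~van Leeuwen, \emph{Long-range interactions
and the sign of natural amplitudes in two-electron systems}, J. Chem. Phys.
\textbf{139} (2013), 104110; arXiv:1306.4556.

\bibitem{GT} D.~Gilbarg and N.S.~Trudinger, \emph{Elliptic Partial Differential
Equations of Second Order}, Springer, 2001.

\bibitem{GU} S.~Goedecker and C.J.~Umrigar, \emph{Natural orbital functional
theory}, in: Many-Electron Densities and Reduced Density Matrices (J.~Cioslowski,
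ed.), Kluwer, 2000, 165--181.

\bibitem{Hea} P.~Hearnshaw, \emph{Eigenvalue bounds for multi-particle reduced
density matrices of Coulombic wavefunctions}, arXiv:2412.16073.

\bibitem{Ho} L.~H\"ormander, \emph{The Analysis of Linear Partial Differential
Operators I}, Springer, 1990.

\bibitem{KD} J.~Katriel and E.R.~Davidson, \emph{Asymptotic behavior of atomic and
molecular wave functions}, Proc. Natl. Acad. Sci. USA \textbf{77} (1980),
4403--4406.

\bibitem{Lew} M.~Lewin, \emph{Solutions of the multiconfiguration equations in
quantum chemistry}, Arch. Ration. Mech. Anal. \textbf{171} (2004), 83--114.

\bibitem{Li} E.H.~Lieb, \emph{Bound on the maximum negative ionization of atoms and
molecules}, Phys. Rev. A \textbf{29} (1984), 3018--3028.

\bibitem{LS} P.-O.~L\"owdin and H.~Shull, \emph{Natural orbitals in the quantum
theory of two-electron systems}, Phys. Rev. \textbf{101} (1956), 1730--1739.

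\bibitem{OT} V.~Olevano and P.E.~Trevisanutto, \emph{Exact natural orbitals and
occupations of He, H$_2$ and HeH$^+$ from Hylleraas-like wave functions},
arXiv:2612.17078.

\bibitem{RS4} M.~Reed and B.~Simon, \emph{Methods of Modern Mathematical Physics
IV}, Academic Press, 1978.

\bibitem{SMGB} X.W.~Sheng, \L.M.~Mentel, O.V.~Gritsenko and E.J.~Baerends, \emph{A
natural orbital analysis of the long range behavior of chemical bonding and van der
Waals interaction in singlet H$_2$: the issue of zero natural orbital occupation
numbers}, J. Chem. Phys. \textbf{138} (2013), 164105.

\bibitem{Sim} B.~Simon, \emph{Schr\"odinger semigroups}, Bull. Amer. Math. Soc.
\textbf{7} (1982), 447--526.

\bibitem{SobA} A.V.~Sobolev, \emph{Eigenvalue asymptotics for the one-particle
density matrix}, Duke Math. J. \textbf{171} (2022), 3481--3513.

\bibitem{SobE} A.V.~Sobolev, \emph{Eigenvalue estimates for the Coulombic
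one-particle density matrix and the kinetic energy density matrix},
arXiv:2506.16178.

\end{thebibliography}

\end{document}
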